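\documentclass[11pt,letterpaper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\SP}{\#\mathrm{P}_1}
\newcommand{\Deg}{\mathsf{Deg}}
\newcommand{\Square}{\mathsf{Square}}
\newcommand{\DX}{\mathrm{DX}}
\newcommand{\uu}{\mathbf{u}}
\newcommand{\rt}{\mathsf{o}}
\newcommand{\red}{\le_{\mathrm T}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}

\title{Counting Lattice Animals in Variable Dimension Is \texorpdfstring{$\SP$}{\#P1}-Complete}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A basic question about any enumeration problem is whether its values can be computed in time polynomial in the size of the objects. The cell-growth problem, which asks for the number of polycubes with $n$ cells in $\Z^d$, has resisted both efficient algorithms and hardness proofs. We prove that this counting function is $\SP$-complete under polynomial-time Turing reductions when $n$ and $d$ are given in unary. The same holds for lattice trees and bond animals. Consequently, none of the three counts can be computed in time polynomial in $n$ and $d$ unless $\mathrm{EXP}=\mathrm{NEXP}$. The proof uses congruences between different dimensions to recover the distribution of cell degrees from the total counts, and then encodes a computation in a list of degrees. The question for a fixed dimension remains open.
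\end{abstract}

\section{Introduction}\label{sec:introduction}

Hardness proofs for counting problems usually write a computation into the instance. The classical problems of lattice enumeration leave no room for this, since an instance only names a standard lattice and a size. Their difficulty has therefore mostly been inferred from the absence of formulas and the slow growth of numerical tables. Lattice animals, which arise in percolation and in the theory of branched polymers, are a central example.

Let $A_d(n)$ be the number of connected $n$-element subsets of $\Z^d$ up to translation. These are the fixed polycubes, or site animals, and determining their number is the cell-growth problem \cite{Klarner67,BGK17}. Lunnon \cite{Lunnon75} treated all dimensions together through the identity
\begin{equation}\label{eq:lunnon}
 A_d(n)=\sum_{i=0}^{n-1}\binom di\DX(n,i),
\end{equation}
where $\DX(n,i)$ counts the polycubes in $\Z^i$ that span all $i$ dimensions. Thus $A_d(n)$ is a polynomial in $d$. Building on work of Barequet, Barequet and Rote \cite{BBR10}, Luther and Mertens \cite{LM11} gave these polynomials for $n\le14$. Barequet and Shalah \cite{BS17} described a procedure that produces a closed formula for $\DX(n,n-k)$ for each fixed $k$. The question left by this work is whether a general formula exists in the sense of Wilf \cite{Wilf82,Pak18}, that is, an algorithm running in time polynomial in $n$ and $d$.

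The appropriate class is Valiant's $\SP$, the restriction of $\#\mathrm P$ to unary inputs \cite{Valiant79}. Complete problems can be obtained by choosing the defining rules, for instance a first-order sentence, so that they simulate a machine \cite{BVGS15,Kuzelka26}. For standard lattice models, hardness has been obtained by making a subgraph of the lattice part of the input. Li\'skiewicz, Ogihara and Toda \cite{LOT03} proved such a result for self-avoiding walks, as a partial answer to Welsh's question about $\SP$-completeness on the full lattice \cite{Welsh93}. We know of no earlier hardness result for counting animals on the full hypercubic lattice.

Our main theorem answers the question for the three standard animal models. Let $T_d(n)$ count the subgraphs of $\Z^d$ that are trees with $n$ vertices, and let $B_d(n)$ count the connected subgraphs with $n$ edges, both up to translation.

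\begin{thm}[Main theorem]\label{thm:main}
With $d$ and $n$ given in unary, each of the functions $A_d(n)$, $T_d(n)$, and $B_d(n)$ is $\SP$-complete under polynomial-time Turing reductions.
\end{thm}

The dimension grows with the input in our reductions. The theorem does not settle the problem for any fixed $d\ge2$, and in particular it does not settle it for polyominoes.

The difficulty is that the total count includes every animal, and we have no description of a typical one. The first stage of the proof therefore refines the count. Adjoining $p$ coordinates and reducing modulo the prime $p$ leaves only the animals that are invariant under a cyclic shift of the new coordinates. Such an animal consists of a core in the original lattice and a symmetric branch, and the number of small branches depends on the geometry of the core. Larger cores contribute to the same coefficient, but a linear combination over many dimensions cancels them. Three successive refinements give the number of edges, the number of two-edge paths, and finally any degree distribution with boundedly many distinct degrees.

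The second stage encodes a computation in such a distribution. Here the new coordinates come in blocks whose sizes are different powers of $p$, so the base-$p$ digits of a degree record the blocks in which a cell has neighbours. These digits describe a Wang tile. The numbers of cells of degree one and two then enforce the matching rules.

Several ingredients are standard. Congruences from group actions are classical \cite{RS80}, and interpolation in counting reductions goes back to Valiant \cite{Valiant79}. Replication by a prime was recently used by Liu and Meng \cite{LiuMeng26}, and independently by Panova as reported there, to prove hardness for contingency tables with unary margins. Chen and Xie \cite{CX26} combine a count-preserving Wang tableau, a geometric realization, and an arithmetic separation of the intended count to prove hardness for tilings of a square by a specially designed set of pieces. Our second stage has the same three components, with the separation carried out modulo primes.

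\section{Preliminaries}\label{sec:preliminaries}

This section fixes the counting functions and records the elementary facts about symmetry used throughout.

Points of $\Z^d$ are called \emph{cells}, and two cells are adjacent when they differ by a signed unit vector $\pm\uu_i$. A finite set $X$ of cells is identified with its induced subgraph. Write $e(X)$ for its number of edges, $\tau(X)$ for its number of spanning trees, and
\[
 w(X)=\sum_{v\in X}\binom{\deg_Xv}{2},\qquad
 s(X)=\sum_{v\in X}(\deg_Xv)^2=2w(X)+2e(X).
\]
Since the lattice has no triangles, $w(X)$ is the number of connected three-element subsets of $X$. If $|X|=n$, then $e(X)\le dn$ and $w(X)\le2d^2n$.

From now on, an \emph{animal} is a finite connected set of cells containing the origin. Polycubes and trees are treated together by giving an animal the weight $\omega(X)$, where either $\omega=1$ or $\omega=\tau$. Disconnected sets have weight zero in both cases. Let
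\[
 R^\omega_0(d,n),\qquad R^\omega_1(d,n,e),\qquad R^\omega_2(d,n,e,w)
\]
be the total weights of the animals $X\subset\Z^d$ with the indicated values of $|X|$, $e(X)$, and $w(X)$. Then
\begin{equation}\label{eq:rooting}
 R^1_0(d,n)=nA_d(n),\qquad R^\tau_0(d,n)=nT_d(n).
\end{equation}
A \emph{degree list} of length $K$ is a sequence $(\delta_1,n_1),\ldots,(\delta_K,n_K)$ of pairs of nonnegative integers with distinct $\delta_i$. An animal \emph{realizes} it if it has exactly $n_i$ cells of degree $\delta_i$ for each $i$ and no other cells. The function $\Deg^\omega_K$ takes $d$ and such a list and returns the total weight of the realizing animals in $\Z^d$. An animal is determined by a closed walk around one of its spanning trees, so all these totals are at most $(2d)^{2n}2^{dn}$ for animals with $n$ cells.

A function $f$ belongs to $\SP$ if $f(k)$ is the number of accepting computations of a polynomial-time nondeterministic machine on the input $1^k$. Tuples are encoded by a polynomial pairing function. All inputs and oracle queries are unary, and all values are binary. We write $f\red g$ for a polynomial-time Turing reduction.

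\begin{prop}[Membership]\label{prop:membership}
The functions $A_d(n)$, $T_d(n)$, $B_d(n)$, and $\DX(n,d)$ belong to $\SP$.
\end{prop}

\begin{proof}
Translate the object so that its lexicographically least vertex is the origin, and list its cells or edges in increasing order using fields of fixed width. Each translation class has exactly one such description, which can be guessed and checked in time polynomial in $d+n$.
\end{proof}

\begin{lem}[Recovery from residues]\label{lem:crt}
Let $0\le Z<2^\ell$ be an integer. If $Z\bmod p$ can be computed for every prime $p>p_0$ in time polynomial in $p$ and the input length, then $Z$ can be computed in time polynomial in $\ell$, $p_0$, and the input length. The same holds relative to an oracle.
\end{lem}

\begin{proof}
By Chebyshev's bounds, the first $\ell$ primes above $p_0$ are polynomially bounded in $p_0+\ell$. Their product is at least $2^\ell$, so the Chinese remainder theorem applies.
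\end{proof}

Let $p\ge5$ be prime. We repeatedly use lattices
\[
 \Z^d\times\Z^{q_1}\times\cdots\times\Z^{q_m}
\]
in which each $q_j$ is a positive power of $p$. The last $m$ factors are the \emph{blocks}, and $\Z^d$ is identified with the set of cells whose blocks all vanish. The $p$-group $P$ is the product of the cyclic groups that shift the coordinates of the individual blocks. A cell is fixed by $P$ exactly when each of its blocks is a constant vector. For a fixed cell $v$ and a sign $\sigma$, the orbit $\{v+\sigma\uu_i:i\text{ in block }j\}$ is a \emph{spoke} at $v$ in block $j$. It has $q_j$ cells, and each of them determines $v$, $j$, and $\sigma$.

\begin{lem}[Block symmetry]\label{lem:blocks}
The following assertions hold.
\begin{enumerate}
\item If $P$ acts on a finite set with invariant integer weights, the total weight is congruent modulo $p$ to the weight of the fixed elements. If the set has fewer than $p$ elements, all of them are fixed.
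\item The orbit size of a cell is the product of the orbit sizes of its blocks.
\item If a cell of an animal has $k$ nonzero entries in block $j$, then for each $0\le i\le k$ some cell of the animal has exactly $i$ nonzero entries in block $j$.
\item If every block of every cell of an animal differs from a constant vector in at most one entry, then every such block has at most one nonzero entry. In particular, the constant blocks vanish.
\end{enumerate}
\end{lem}

\begin{proof}
Orbit sizes are powers of $p$, which gives (1), and (2) holds because $P$ acts on the blocks independently. Along a path from the origin, the number of nonzero entries in a block changes by at most one at each step, which gives (3). Under the hypothesis of (4), this number lies in $\{0,1,q_j-1,q_j\}$. It never equals $2$, so (4) follows from (3).
\end{proof}

\subsection{Proof strategy}\label{subsec:strategy}

For each $f\in\SP$ and each of the two weights, we find a constant $K$ such that
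\begin{equation}\label{eq:chain}
 f\ \red\ \Deg^\omega_K\ \red\ R^\omega_2\ \red\ R^\omega_1\ \red\ R^\omega_0 .
\end{equation}
Every reduction computes an integer modulo all sufficiently large primes and then applies Lemma~\ref{lem:crt}. Each therefore returns exact values, and the primes used in different steps are unrelated.

Sections~\ref{sec:branches} and~\ref{sec:edges} prove the last two reductions, using many blocks of size $p$. Section~\ref{sec:degrees} proves the second, using one block for each cell. Sections~\ref{sec:wang} and~\ref{sec:geometry} prove the first, using a constant number of blocks. Section~\ref{sec:completion} adds a reduction from trees to bond animals.

\section{Decomposing Symmetric Animals}\label{sec:branches}

In this section all blocks have size $p$. A small invariant animal splits into a core and one branch for each block, which gives a product formula modulo $p$. We then compute the contribution of the smallest branches.

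Let $\Gamma$ be the quotient, under the cyclic shift, of the graph induced on
\[
 \Z^d\times\{a\in\Z^p:a\text{ is not constant}\}.
\]
The shift acts freely on cells and, since $p$ is odd, on edges. Thus $\Gamma$ is a multigraph in which every vertex represents $p$ cells and every edge represents $p$ edges. It has no loops, because adjacent cells have different coordinate sums. Each vertex of $\Gamma$ lies \emph{over} a point of $\Z^d$. Listing the neighbours of a cell gives two facts.
\begin{enumerate}
\item[(G1)] Vertices over different points are adjacent exactly when the points are adjacent and the orbits in $\Z^p$ coincide. They are then joined by one edge.
\item[(G2)] Over its own point, a spoke of sign $\sigma$ is joined by one edge to the orbit of $2\sigma\uu_1$, by one edge to each of the $p-1$ orbits of vectors $\uu_i-\uu_j$, and by two edges to each of the $(p-1)/2$ orbits of vectors $\sigma(\uu_i+\uu_j)$, where $i\ne j$. It has no other neighbours over that point.
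\end{enumerate}
A spoke therefore has degree $\Delta=2d+2p-1$ and has $\Delta'=2d+p+(p-1)/2$ distinct neighbours.

Let $C\subset\Z^d$ be finite and nonempty, but not necessarily connected. Form $\Gamma_C$ by adding to $\Gamma$ a root $\rt$, joined by one edge to each of the $2|C|$ spokes over $C$. These edges represent all the adjacencies between $C$ and the cells represented in $\Gamma$. A \emph{branch} over $C$ is a finite, possibly empty, set $Y$ of vertices of $\Gamma$ such that $Y\cup\{\rt\}$ induces a connected subgraph of $\Gamma_C$. Let $\varepsilon(Y)$ and $\rho(Y)$ be the numbers of edges and spanning trees of that subgraph. Let $\pi(Y)$ be the partition of $C$ determined by connectivity in the union of $C$ with the cells represented by $Y$.

A branch may join different components of $C$. To record this, let $\mathcal A_C$ be the $\F_p$-vector space whose basis consists of the partitions of $C$ that do not split any component. Multiply two partitions by taking their finest common coarsening. This makes $\mathcal A_C$ a commutative algebra, whose identity $1$ is the partition into components. Define
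\[
 W^1_C(y,t)=\sum_Y\pi(Y)\,y^{|Y|}t^{\varepsilon(Y)},\qquad
 W^\tau_C(y,t)=\sum_Y\rho(Y)\,y^{|Y|}t^{\varepsilon(Y)},
\]
with coefficients in $\mathcal A_C$ and $\F_p$, respectively. Let $\kappa^1_C\colon\mathcal A_C\to\F_p$ extract the coefficient of the partition with one part, and let $\kappa^\tau_C\colon\F_p\to\F_p$ be multiplication by $\tau(C)$. These maps are applied to series coefficientwise. In both cases,
\begin{equation}\label{eq:kappa}
 \kappa^\omega_C(1)=\omega(C).
\end{equation}
Finally, put $G^\omega_d(x,z)=\sum_X\omega(X)x^{|X|}z^{e(X)}$, where $X$ ranges over the animals in $\Z^d$.

\begin{thm}[Core expansion]\label{thm:core}
For every $m\ge0$,
\[
 G^\omega_{d+mp}(x,z)\equiv
 \sum_Cx^{|C|}z^{e(C)}\,\kappa^\omega_C\bigl(W^\omega_C(x^p,z^p)^m\bigr)
 \pmod{p,\ x^{p(p-1)}},
\]
where $C$ ranges over the subsets of $\{-p^2,\ldots,p^2\}^d$ containing the origin.
\end{thm}

\begin{proof}
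Let $X$ be a $P$-invariant animal with fewer than $p(p-1)$ cells. If some cell had a nonzero constant block, Lemma~\ref{lem:blocks}(3) would give cells with $1,\ldots,p-1$ nonzero entries in that block. They would lie in $p-1$ different orbits of size at least $p$, which is impossible. A cell with two nonconstant blocks has an orbit of size at least $p^2$ and is also excluded. Hence every cell either lies in the \emph{core} $C=X\cap\Z^d$ or has exactly one nonzero block, which is nonconstant. The core lies in the stated box.

The cells with nonzero block $j$ determine a set $Y_j$ of vertices of $\Gamma$. Cells belonging to different blocks differ in at least two coordinates and are not adjacent. A path in $\Gamma_C$ ending at $\rt$ lifts to a path ending in $C$, starting from any cell of its first vertex. Therefore data $(C,Y_1,\ldots,Y_m)$ describe a connected set exactly when every $Y_j$ is a branch and $\pi(Y_1)\cdots\pi(Y_m)$ has one part. In that case
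\[
 |X|=|C|+p\sum_j|Y_j|,\qquad e(X)=e(C)+p\sum_j\varepsilon(Y_j).
\]
Lemma~\ref{lem:blocks}(1) now proves the case $\omega=1$.

For $\omega=\tau$, apply Lemma~\ref{lem:blocks}(1) to pairs $(X,S)$ in which $S$ is a spanning tree of $X$. Consider an invariant pair. Suppose that $S$ has $a$ edges within the core and $b$ orbits of other edges, and put $h=\sum_j|Y_j|$. Since $S$ is a tree and $S/P$ is connected,
\[
 a+pb=|C|+ph-1,\qquad a+b\ge|C|+h-1.
\]
Subtraction gives $b\le h$, and hence $a\ge|C|-1$. As $S$ is acyclic, $a=|C|-1$ and $b=h$. Thus $S$ restricts to a spanning tree of $C$. Contracting the core in $S/P$ leaves a connected graph with $h+1$ vertices and $h$ edges, which amounts to a spanning tree on each $Y_j\cup\{\rt\}$. Conversely, such trees lift to an invariant connected spanning subgraph with $|X|-1$ edges. So $X$ has $\tau(C)\prod_j\rho(Y_j)$ invariant spanning trees, as required.
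\end{proof}

\begin{lem}[Small branches]\label{lem:small}
Put $(k_1,\theta_1)=(2,2)$ and $(k_\tau,\theta_\tau)=(3,16)$. For $c,e\in\F_p$ there are polynomials $V^\omega_c\in\F_p[y]$ and $U^\omega_{c,e}\in\F_p[y,t]$, computable in time polynomial in $d+p$, with the following properties.
\begin{enumerate}
\item If $|C|\equiv c\pmod p$, then
\[
 W^\omega_C(y,1)-V^\omega_c(y)=-4e(C)\,y^{k_\omega}+O(y^{k_\omega+1}).
\]
\item If $|C|\equiv c$ and $e(C)\equiv e\pmod p$, then
\[
 W^\omega_C(y,t)-U^\omega_{c,e}(y,t)=\bigl(\theta_\omega w(C)\,t^5+Q_C(t)\bigr)y^3+O(y^4),
\]
where $Q_C$ has degree at most four. For $\omega=1$, its coefficients lie in $\mathcal A_C$.
\end{enumerate}
\end{lem}

\begin{proof}
We compute with the integers $c=|C|$ and $e=e(C)$. The resulting expressions depend only on their residues, since $p\ge5$. There are $2c$ spokes over $C$, and by (G1) and (G2) exactly $2e$ unordered pairs of them are adjacent.

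Call a nonempty branch \emph{local} if it is connected in $\Gamma$ and lies over at most two points. Two such points are adjacent, so a local branch has $\pi(Y)=1$. A nonempty branch with at most two vertices is either local or a pair of nonadjacent spokes over $C$. Such a pair also has $\pi(Y)=1$.

We first prove (1). A branch with two vertices consists of two spokes over $C$, or of one such spoke and a neighbour that is not such a spoke. Hence
\[
 W^1_C(y,1)=1+2cy+\left(\binom{2c}2+2c\Delta'-4e\right)y^2+O(y^3).
\]
The coefficient of $y^i$ in $W^\tau_C(y,1)$ counts the subtrees of $\Gamma_C$ containing $\rt$ and $i$ further vertices. It is $2c$ for $i=1$ and $\binom{2c}2+2c\Delta$ for $i=2$. For $i=3$, distinguish the trees by the degree of $\rt$. Degree three gives $\binom{2c}3$ trees. Degree one gives $2c\eta$ trees, where $\eta$ is the number of three-vertex subtrees of $\Gamma$ containing a given spoke. By symmetry, $\eta$ depends only on $d$ and $p$. For degree two, choose a spoke over $C$, an edge of $\Gamma$ at that spoke, and a second spoke over $C$ that is not an end of this edge. There are $2c\Delta(2c-1)-4e$ choices. For both weights, define $V^\omega_c$ by truncating after degree $k_\omega$ and omitting the term $-4e$.

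For (2), a local branch lies over one point of $C$, over both ends of one of the $2dc-2e$ edges leaving $C$, or over both ends of one of the $e$ edges within $C$. By the symmetries of $\Z^d$, the local branches with at most three vertices contribute
\[
 c\,\alpha(y,t)+(2dc-2e)\,\beta(y,t)+e\,\gamma(y,t),
\]
where $\alpha,\beta,\gamma\in\F_p[y,t]$ depend only on $p$ and $\omega$. Set
\[
 U^\omega_{c,e}=1+c\alpha+(2dc-2e)\beta+e\gamma+\left(\binom{2c}2-2e\right)y^2t^2 .
\]
Up to $O(y^4)$, the difference $W^\omega_C-U^\omega_{c,e}$ is the contribution of the nonlocal branches with three vertices.

Suppose that such a branch $Y$ is disconnected in $\Gamma$. It then consists of an isolated spoke over $C$ and a branch with two vertices. The latter has two root edges and at most one other edge, or one root edge and at most two others. Thus $\varepsilon(Y)\le4$.

Otherwise $Y$ is connected and lies over three distinct points. By (G1), its vertices have the same orbit in $\Z^p$. They are therefore spokes of one sign over a connected three-element set $S\subset\Z^d$, and $\varepsilon(Y)=2+|S\cap C|$. This is at most five, with equality exactly when $S\subseteq C$. There are $2w(C)$ branches attaining equality. Each has $\pi(Y)=1$, and each has $\rho(Y)=8$ because $Y\cup\{\rt\}$ induces $K_4$ with one edge removed. This proves (2).

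Degrees in $\Gamma$ are at most $2d+2p$. Hence $\eta,\alpha,\beta,\gamma$ can be computed in polynomial time by listing the connected sets of at most three vertices that contain a spoke over the origin.
\end{proof}

\section{Recovering Edge and Path Counts}\label{sec:edges}

A coefficient in the core expansion mixes cores of many sizes, because $p$ core cells have the same weight as one branch vertex. Subtracting the known initial terms of the branch series removes this ambiguity. What remains is a moment of the desired statistic over cores of a single size.

\begin{thm}[Refinement by edges and two-edge paths]\label{thm:edges}
For both weights, $R^\omega_2\red R^\omega_1\red R^\omega_0$.
\end{thm}

\begin{proof}
Omit $\omega$ from the notation for series and counts. For $U\in\F_p[y,t]$, put
\[
 \Phi_{m,U}(x,z)=\sum_{j=0}^m\binom mj\bigl(-U(x^p,z^p)\bigr)^{m-j}G_{d+jp}(x,z).
\]
Theorem~\ref{thm:core} and the binomial theorem give
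\begin{equation}\label{eq:phi}
 \Phi_{m,U}(x,z)\equiv\sum_Cx^{|C|}z^{e(C)}\,
 \kappa_C\bigl((W_C-U)^m(x^p,z^p)\bigr)\pmod{p,\ x^{p(p-1)}}.
\end{equation}
Given $d,n\ge1$, let $p>8d^2n$ be prime. Then $n+3mp<p(p-1)$ for all $m\le2d^2n$, so \eqref{eq:phi} determines every coefficient used below.

First set $z=1$ and $U=V_n$, and extract the coefficient of $x^{n+k_\omega mp}$. Only sets with $|C|\equiv n\pmod p$ can contribute. For these sets, Lemma~\ref{lem:small}(1) shows that $(W_C(y,1)-V_n(y))^m$ is divisible by $y^{k_\omega m}$. Hence $|C|\le n$, and since $n<p$ this forces $|C|=n$. By \eqref{eq:kappa},
\begin{equation}\label{eq:edge-moment}
 [x^{n+k_\omega mp}]\,\Phi_{m,V_n}(x,1)\equiv\sum_{e=0}^{dn}R_1(d,n,e)(-4e)^m\pmod p,
\end{equation}
where $0^0=1$. The left side is computable from polynomially many values of $R_0$ with polynomially bounded arguments. The residues $-4e$ are distinct, so the equations for $0\le m\le dn$ form an invertible Vandermonde system. They determine each $R_1(d,n,e)$ modulo $p$.

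Next fix $0\le e\le dn$, take $U=U_{n,e}$, and extract the coefficient of $x^{n+3mp}z^{e+5mp}$. A contributing set satisfies $|C|\equiv n$ and $e(C)\equiv e$, so Lemma~\ref{lem:small}(2) applies to it. Divisibility by $y^{3m}$ again forces $|C|=n$. Then $e(C)\le dn<p$, so $e(C)=e$. The coefficient of $y^{3m}t^{5m}$ in $(W_C-U)^m$ is the scalar $(\theta_\omega w(C))^m$, because $Q_C$ has degree at most four. Therefore
\[
 [x^{n+3mp}z^{e+5mp}]\,\Phi_{m,U_{n,e}}(x,z)\equiv\sum_{w=0}^{2d^2n}R_2(d,n,e,w)(\theta_\omega w)^m\pmod p.
\]
The left side is computable from $R_1$. The equations for $0\le m\le2d^2n$ again form an invertible Vandermonde system. Lemma~\ref{lem:crt} completes both reductions.
\end{proof}

Congruence \eqref{eq:edge-moment} itself requires only $n<p$ and $n+k_\omega mp<p(p-1)$. For $\omega=1$, $d=m=1$, and $p=5$, it gives
\[
 A_6(11),\ A_6(12),\ A_6(13),\ A_6(14)\equiv2,\ 3,\ 3,\ 2\pmod5,
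\]
in agreement with the enumeration results in \cite{LM11}.\footnote{For $A_6(13)$ we use the polynomial $A_d(13)$ given there. The numerical table in the arXiv version repeats the value of $A_5(14)$ in this position.}

\section{Recovering Degree Distributions}\label{sec:degrees}

Attaching a spoke to a cell changes the sum of squared degrees by an amount that depends on the degree of that cell. We attach one spoke to every cell and use a different block size for each intended degree. The base-$p$ digits of the resulting sum then certify the whole degree list.

An animal \emph{uses} a block if that block is nonzero in at least one of its cells.

\begin{lem}[Animals using every block]\label{lem:tight}
Let the blocks have total size $L$, and let $1\le n<p$. The $P$-invariant animals with $n+L$ cells that use every block are exactly the sets obtained from an $n$-cell animal $C\subset\Z^d$ by adding, in each block, one spoke at a cell of $C$. All added cells have degree one.
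\end{lem}

\begin{proof}
Let $X$ be such an animal. For each block $j$, choose a cell $v_j\in X$ in which this block is nonzero, at minimum distance from the origin within $X$. Its predecessor on a shortest path vanishes on block $j$. Hence block $j$ of $v_j$ is a signed unit vector, and the two cells agree outside block $j$. The orbit size of $v_j$ is a multiple of $q_j$.

These orbits are distinct. Indeed, suppose that $v_i$ lies in the orbit of $v_j$ with $i\ne j$. Then the two cells are equally far from the origin, and block $i$ is nonzero in $v_j$. It is therefore nonzero in the predecessor of $v_j$, contrary to the choice of $v_i$.

The total size of the orbits is a multiple of $p$ between $L$ and $L+n$, so it equals $L$. By Lemma~\ref{lem:blocks}(2), all blocks of $v_j$ other than block $j$ are constant. The remaining $n$ cells form an invariant set $C$ and are fixed, because $n<p$. By Lemma~\ref{lem:blocks}(4), all constant blocks vanish. Thus $C\subset\Z^d$, and the orbit of $v_j$ is a spoke at its predecessor, which lies in $C$. No two cells of these spokes are adjacent, so they have degree one and $C$ is connected. The converse is immediate.
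\end{proof}

\begin{thm}[Refinement by degrees]\label{thm:degrees}
For every fixed $K$ and both weights, $\Deg^\omega_K\red R^\omega_2$.
\end{thm}

\begin{proof}
Let the input be $d$ and $(\delta_i,n_i)_{i\le K}$, and let $Z$ be the required value. Put $n=\sum_in_i$ and $s_0=\sum_in_i\delta_i^2$. We may assume that $n\ge1$ and that $\delta_i\le2d$ whenever $n_i>0$, since otherwise $Z=0$.

Let $p>4d^2n$ be prime. For each $i$, take $n_i$ blocks of \emph{type} $i$, each of size $p^{K+i}$. There are $n$ blocks, of total size $L=\sum_in_ip^{K+i}$. Define
\[
 s_\star=L+s_0+\sum_i2n_i\delta_i\,p^{K+i}+\sum_in_i\,p^{2K+2i}.
\]
Let $H(D)$ be the total weight of the animals $X\subset\Z^D$ with $|X|=n+L$ and $s(X)=s_\star$. Since $s=2w+2e$, it is a sum of polynomially many values of $R^\omega_2$.

Apply Lemma~\ref{lem:blocks}(1) to the lattice formed by each subset of the blocks, and then use inclusion--exclusion. Modulo $p$, the weight of the invariant animals with these two parameters that use every block is
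\begin{equation}\label{eq:sieve}
 \sum_{j_1=0}^{n_1}\cdots\sum_{j_K=0}^{n_K}
 \left(\prod_i(-1)^{n_i-j_i}\binom{n_i}{j_i}\right)
 H\Bigl(d+\sum_ij_i\,p^{K+i}\Bigr).
\end{equation}
For fixed $K$, this expression is computable with the oracle in time polynomial in $p$.

By Lemma~\ref{lem:tight}, an invariant animal $X$ with $n+L$ cells that uses every block is specified by an $n$-cell animal $C$, a map $\varphi$ from the blocks to $C$, and $n$ signs. The added cells are leaves, so $\omega(X)=\omega(C)$. Let $L_v$ be the total size of the blocks mapped to $v$, and let $a_i$ be the sum of $\deg_C\varphi(j)$ over the blocks $j$ of type $i$. Then
\[
 s(X)=L+\sum_{v\in C}(\deg_Cv+L_v)^2
 =L+s(C)+\sum_i2a_i\,p^{K+i}+\sum_{v\in C}L_v^2.
\]
The numbers $s(C)$, $s_0$, $2a_i$, and $2n_i\delta_i$ are all smaller than $p$. The final sums in $s(X)$ and $s_\star$ are divisible by $p^{2K+2}$. Subtracting $L$ and comparing base-$p$ digits shows that $s(X)=s_\star$ exactly when
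\[
 s(C)=s_0,\qquad a_i=n_i\delta_i\ \ (1\le i\le K),\qquad \sum_vL_v^2=\sum_in_i\,p^{2K+2i}.
\]
The last equation holds exactly when $\varphi$ is injective, and hence bijective. The other equations then give
\[
 \sum_i\ \sum_{j\text{ of type }i}\bigl(\deg_C\varphi(j)-\delta_i\bigr)^2=s_0-2s_0+s_0=0.
\]
Thus $C$ realizes the list, and $\varphi$ maps the blocks of type $i$ bijectively to the cells of degree $\delta_i$. Conversely, these properties imply all three equations. Expression \eqref{eq:sieve} is therefore congruent to $2^nn_1!\cdots n_K!\,Z$. The multiplier is invertible modulo $p$, and Lemma~\ref{lem:crt} applies.
\end{proof}

\section{Encoding a Counting Computation}\label{sec:wang}

The source of hardness is the classical simulation of a machine by Wang tiles \cite{Wang61,Berger66}. A version that preserves the number of computations appears in \cite{CX26}. We need a form in which the input is the multiplicity of one tile, so we include the construction.

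A \emph{tile} is a quadruple of colours, written $(\text{west},\text{east};\text{south},\text{north})$. Let $\Square_N=\{0,\ldots,N-1\}^2$. A \emph{framed tiling} assigns a tile to each cell of $\Square_N$ so that touching sides have equal colours and a side has the special colour $*$ exactly when it lies on the outer boundary.

\begin{lem}[Framed tableaux]\label{lem:wang}
For every $f\in\SP$ there are a finite tile set $\mathcal W$, a tile $\xi_{\mathrm{in}}\in\mathcal W$, and a polynomial $N(k)\ge3$ such that $f(k)$ is the number of framed tilings of $\Square_{N(k)}$ containing exactly $k$ copies of $\xi_{\mathrm{in}}$.
\end{lem}

\begin{proof}
The usual one-tape simulation adds only deterministic steps and preserves the number of accepting computations. We may therefore take a machine for $f$ with one tape, initially containing ${\vdash}1^k$ followed by blanks $\square$. It starts on $\vdash$ in state $q_0$, never moves left of that cell, and halts within $h(k)$ steps for a polynomial $h$ with nonnegative integer coefficients. Its transitions form a set of tuples $\zeta=(q,a,q',b,D)$ with $D\in\{L,S,R\}$. Add the idle transitions $(q_{\mathrm{acc}},a,q_{\mathrm{acc}},a,S)$ at the accepting state, and put $N=k+h(k)+3$. Then $f(k)$ counts the computations of exactly $N-2$ steps that end in $q_{\mathrm{acc}}$. They stay within the first $N$ tape cells.

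The bottom tiles are
\[
 (*,\mathsf A;*,(q_0,\vdash)),\quad
 \xi_{\mathrm{in}}=(\mathsf A,\mathsf A;*,1),\quad
 (\mathsf A,\mathsf B;*,\square),\quad
 (\mathsf B,\mathsf B;*,\square),\quad
 (\mathsf B,*;*,\square).
\]
Let $c$ range over the tape letters, and let $\circ$ be a neutral colour. The middle tiles are the copying tiles $(\circ,\circ;c,c)$ and, for each transition $\zeta$, the tiles
\[
\begin{array}{c|c|c}
 D&\text{head tile}&\text{receiving tiles}\\ \hline
 S&(\circ,\circ;(q,a),(q',b))&\text{none}\\
 R&(\circ,\zeta;(q,a),b)&(\zeta,\circ;c,(q',c))\\
 L&(\zeta,\circ;(q,a),b)&(\circ,\zeta;c,(q',c)).
\end{array}
\]
The top tiles are $(\circ,\circ;c,*)$ and $(\circ,\circ;(q_{\mathrm{acc}},c),*)$. Also include every tile obtained from these by replacing occurrences of $\circ$ by $*$.

A framed tiling with $k$ copies of $\xi_{\mathrm{in}}$ has a unique bottom row, whose north colours spell the initial configuration. In a middle row above a configuration, the tile above the head selects an applicable transition. A moving head tile forces the adjacent receiving tile, and a receiving tile can occur only next to its head tile. All other tiles copy their letters. The possible rows thus correspond bijectively to the applicable transitions, and their north colours spell the next configuration. The top row exists exactly when the last configuration is accepting, and it is then unique.
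\end{proof}

\section{The Polycube Construction}\label{sec:geometry}

Degrees do not distinguish the four directions of the plane. We first replace the matching rules by conditions that involve only adjacency, using addresses modulo five to recover the directions. These conditions are then expressed by degree lists.

Fix a tile set $\mathcal W$. Index the sides of a tile $\xi$ by the four signed unit vectors $u\in\Z^2$, and write $\xi(u)$ for the corresponding colour. A \emph{label} is a pair $\lambda=(\xi,a)$ with $\xi\in\mathcal W$ and an \emph{address} $a\in(\Z/5\Z)^2$. Let $\Lambda$ be the set of labels, and let $r(\lambda)$ be the number of sides of $\xi$ whose colour is not $*$. The label $\lambda$ carries the \emph{address marker} $a$ and, for each $u$ with $\xi(u)\ne*$, the \emph{link marker}
\[
 \bigl(\{a,a+u\},\,\xi(u)\bigr).
\]
Its set of markers determines the label. A labelling of $\Square_N$ is \emph{valid} if the following conditions hold.
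\begin{enumerate}
\item[(V1)] A cell with label $\lambda$ has exactly $r(\lambda)$ neighbours in the square.
\item[(V2)] The address marker of a cell is carried by none of its neighbours.
\item[(V3)] Each link marker of a cell is carried by exactly one of its neighbours.
\end{enumerate}

\begin{lem}[Rigidity of addresses]\label{lem:addresses}
For $N\ge2$, there is a $200$-to-one map from the valid labellings of $\Square_N$ onto its framed tilings that preserves the multiplicity of each tile. In a valid labelling, adjacent cells share exactly one marker, and it is a link marker.
\end{lem}

\begin{proof}
Let a cell have label $(\xi,a)$, and suppose that $\xi(u)\ne*$. By (V2) and (V3), some neighbour has address $a+u$ and has colour $\xi(u)$ on side $-u$. Different sides give different neighbours, and by (V1) these are all the neighbours. Thus the address changes by a signed unit vector along every edge, and the increments leaving a cell are distinct. The assertion about shared markers follows.

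The four increments around a unit square sum to zero modulo five, and hence sum to zero in $\Z^2$. No two cyclically consecutive increments are opposite. They must therefore be $u,u',-u,-u'$ with $u\perp u'$. It follows that the horizontal increment between two consecutive columns is the same in every row, and likewise for vertical increments. Every horizontal increment is perpendicular to every vertical one. Consecutive horizontal increments are thus parallel and not opposite, so they are equal. The same holds vertically.

Consequently, the address of $v$ is $a_0+g(v)\bmod5$ for a unique symmetry $g$ of the square and a unique $a_0\in(\Z/5\Z)^2$. Move the tile at $v$ to position $g(v)$, without rotating it. By the first paragraph, the result is a framed tiling. Conversely, every framed tiling and each of the $8\cdot25$ pairs $(g,a_0)$ give a valid labelling.
\end{proof}

\begin{thm}[Computation encoded by degree lists]\label{thm:compile}
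For every $f\in\SP$ there is a constant $K$ such that $f\red\Deg^\omega_K$ for both weights.
\end{thm}

\begin{proof}
Take $\mathcal W$ and $N=N(k)$ from Lemma~\ref{lem:wang}, and put $K=|\Lambda|+2$. Number the markers $1,\ldots,M$. For a prime $p>2N^2$, use the lattice
\[
 \Z^2\times\Z^{p}\times\Z^{p^2}\times\cdots\times\Z^{p^M},
\]
with one block for each marker. Its dimension is polynomial in $p$, since $M$ is constant. Define
\[
 \delta_\lambda=r(\lambda)+\sum_{i\text{ carried by }\lambda}2p^i .
\]
These numbers are distinct and at least $2p$.

Call a vector $\nu=(\nu_\lambda)_{\lambda\in\Lambda}$ of nonnegative integers \emph{admissible} if
\[
 \sum_\lambda\nu_\lambda=N^2,\qquad
 \sum_\lambda r(\lambda)\nu_\lambda=4N(N-1),\qquad
 \sum_a\nu_{(\xi_{\mathrm{in}},a)}=k.
\]
There are polynomially many admissible vectors. Given one, let $\mu_i$ be the sum of $\nu_\lambda$ over the labels carrying marker $i$, and put
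\[
 n_1=\sum_{\text{address markers }i}2\mu_ip^i,\qquad
 n_2=\sum_{\text{link markers }i}2\mu_ip^i.
\]
Let $\mathcal L_\nu$ be the degree list consisting of $(1,n_1)$, $(2,n_2)$, and all pairs $(\delta_\lambda,\nu_\lambda)$. We determine the $P$-invariant animals $X$ that realize it.

Let $C$ be the set of cells of $X$ of degree greater than two. It is invariant and has $N^2<p$ elements, so its cells are fixed. Give a cell of degree $\delta_\lambda$ the label $\lambda$. The neighbours in $X$ of a fixed cell consist of at most four cells in the two planar coordinates and zero, one, or two whole spokes in each block. These multiplicities are the base-$p$ digits of its degree. A cell labelled $\lambda$ therefore has $r(\lambda)$ planar neighbours, both spokes in the block of each marker it carries, and no other neighbours.

These spokes are pairwise disjoint, avoid $C$, and contain $\sum_i2\mu_ip^i=n_1+n_2$ cells. They thus exhaust $X\setminus C$. By Lemma~\ref{lem:blocks}(4), $C\subset\Z^2$. Every fixed cell of $X$ lies in $C$, including the origin and the planar neighbours of cells of $C$. Hence a cell labelled $\lambda$ has degree $r(\lambda)$ in $C$, and $e(C)=2N(N-1)$.

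This is an equality case of the edge bound for polyominoes \cite{HH76}. If $C$ meets $a$ rows and $b$ columns, then $ab\ge N^2$ and
\[
 e(C)\le(N^2-a)+(N^2-b)\le2N^2-2N.
\]
Equality forces $a=b=N$ and forces every row and column of $C$ to be an interval. Thus $C$ is one of the $N^2$ translates of $\Square_N$ that contain the origin, and its labelling satisfies (V1).

A cell of a spoke at $v$ in block $i$ is adjacent to $v$ and to one cell for each neighbour of $v$ in $C$ that carries marker $i$. It has no other neighbours. Let $b_i$ count the cells of $C$ that carry marker $i$ and have no neighbour carrying it. The number of cells of degree one is then $\sum_i2b_ip^i$. This equals $n_1$, and both $2b_i$ and $2\mu_i$ are smaller than $p$. Comparing digits gives $b_i=\mu_i$ for address markers and $b_i=0$ for link markers. The first conclusion is (V2). The second gives (V3), since no cell outside $C$ has degree greater than two.

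Conversely, take a translate of the square containing the origin and a valid labelling with $k$ copies of $\xi_{\mathrm{in}}$. Its multiplicity vector $\nu$ is admissible by (V1). Adding both spokes for every marker on every cell gives an invariant animal realizing $\mathcal L_\nu$. These constructions are inverse. By Lemmas~\ref{lem:wang} and~\ref{lem:addresses}, the lists $\mathcal L_\nu$ have exactly $200N^2f(k)$ invariant realizations in total.

It remains to find $\tau(X)$ modulo $p$ for these animals. Delete the cells of degree one, which does not change $\tau(X)$. By Lemma~\ref{lem:addresses}, what remains is the square with each edge replaced by a bundle. If the two ends share marker $i$, the bundle consists of that edge and $q=2p^i$ internally disjoint paths of length three. It has $3^q+q3^{q-1}$ spanning trees and $3^q$ two-component spanning forests separating its ends. Both numbers are congruent to $9$ by Fermat's little theorem. A spanning tree of the whole graph makes one of these two kinds of choice in each bundle, subject only to the condition that the bundles of the first kind form a spanning tree of the square. Hence $\omega(X)\equiv c_\omega(N)\pmod p$, where
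\[
 c_1(N)=1,\qquad c_\tau(N)=9^{2N(N-1)}\tau(\Square_N).
\]

Lemma~\ref{lem:blocks}(1) now gives
\[
 \sum_{\nu\text{ admissible}}\Deg^\omega_K\bigl(2+p+\cdots+p^M,\ \mathcal L_\nu\bigr)
 \equiv200N^2c_\omega(N)f(k)\pmod p.
\]
All arguments on the left are polynomially bounded in $p$. The integer on the right is independent of $p$ and has $O(N^2)$ bits, so Lemma~\ref{lem:crt} recovers it. The positive integer $c_\omega(N)$ is computable in polynomial time by the matrix-tree theorem, and division gives $f(k)$.
\end{proof}

\section{Completeness of the Animal Counts}\label{sec:completion}

The preceding sections cover polycubes and trees. Bond animals require one more refinement, by the number of vertices, after which the main theorem follows by composition.

\begin{prop}[From trees to bond animals]\label{prop:bond}
Computing $T_d(n)$ reduces in polynomial time to computing the function $B$.
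\end{prop}

\begin{proof}
We have $T_d(1)=1$, so let $b=n-1\ge1$. Let $E(d,b)$ count the connected subgraphs of $\Z^d$ that have $b$ edges and contain the edge $\{0,\uu_1\}$. By symmetry among the coordinate directions, $E(d,b)=bB_d(b)/d$.

Take a prime $p>\max(4,b+1)$ and $m$ blocks of size $p$. Consider an invariant subgraph counted by $E(d+mp,b+mp)$ whose vertex set uses every block. For each $j$, it has an edge along which block $j$ changes from zero to a signed unit vector. The orbit of this edge consists of edges parallel to coordinates of block $j$, and its size is a multiple of $p$. Since $b<p$, each of these $m$ disjoint orbits has exactly $p$ edges, and the other $b$ edges are fixed.

An element of odd order that preserves an edge fixes both its ends. Hence the fixed edges have fixed ends, and all blocks other than block $j$ are constant on the $j$-th orbit. By Lemma~\ref{lem:blocks}(4), the constant blocks vanish. The subgraph therefore consists of a graph $S$ counted by $E(d,b)$ and, for each block, one spoke joined to a vertex of $S$. Conversely, every such choice is allowed. Inclusion--exclusion gives
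\[
 \sum_{j=0}^m(-1)^{m-j}\binom mjE(d+jp,b+mp)\equiv\sum_S\bigl(2|V(S)|\bigr)^m\pmod p.
\]
Since $1\le|V(S)|\le b+1<p$, the equations for $0\le m\le b$ determine modulo $p$ the number of graphs $S$ with each number of vertices. Lemma~\ref{lem:crt} recovers these numbers. The graphs with $b+1$ vertices are the trees, and there are $bT_d(n)/d$ of them.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Membership is Proposition~\ref{prop:membership}. Let $f\in\SP$. Theorems~\ref{thm:compile}, \ref{thm:degrees}, and~\ref{thm:edges} give the four reductions in \eqref{eq:chain}. The constant $K$ depends only on $f$, so their composition runs in polynomial time. By \eqref{eq:rooting}, the weight $\omega=1$ gives hardness of $A_d(n)$, and the weight $\omega=\tau$ gives hardness of $T_d(n)$. Proposition~\ref{prop:bond} then gives hardness of $B_d(n)$.
\end{proof}

\begin{cor}[Consequences for enumeration formulas]\label{cor:formulas}
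The function $\DX(n,d)$ is $\SP$-complete, and computing the coefficients of the polynomial $d\mapsto A_d(n)$ from $1^n$ is $\SP$-hard. Each of $A_d(n)$, $T_d(n)$, $B_d(n)$, and $\DX(n,d)$ is computable in time polynomial in $d+n$ if and only if $\SP\subseteq\mathrm{FP}$. This inclusion implies $\mathrm E=\mathrm{NE}$ and $\mathrm{EXP}=\mathrm{NEXP}$.
\end{cor}

\begin{proof}
By \eqref{eq:lunnon}, either the values of $\DX$ or the coefficients of the polynomial determine $A_d(n)$ in polynomial time. Together with Proposition~\ref{prop:membership}, this proves the first sentence, and the second follows from completeness. If $\SP\subseteq\mathrm{FP}$, then every unary language in $\mathrm{NP}$ lies in $\mathrm P$. This is equivalent to $\mathrm E=\mathrm{NE}$ \cite{Book74}, and padding gives $\mathrm{EXP}=\mathrm{NEXP}$.
\end{proof}

\section{Conclusion and Discussion}

Counting polycubes, lattice trees, and bond animals on the hypercubic lattice is as hard as any problem in $\SP$ once the dimension is part of the input. In particular, the closed formulas for $\DX(n,n-k)$ cannot be generated and evaluated in time polynomial in both $n$ and $k$ unless $\mathrm{EXP}=\mathrm{NEXP}$. The same obstruction applies to the perimeter polynomials of site percolation \cite{LM11}, whose coefficients sum to $A_d(n)$. The essential step is that the total counts in higher dimensions determine, in polynomial time, local statistics of the animals in a given dimension.

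Two limitations remain. The argument needs large $p$-groups of lattice symmetries, so it gives no information in a fixed dimension. It also does not apply to self-avoiding walks, since a walk from the origin that is fixed by $P$ cannot enter a block. The complexity of counting polyominoes and Welsh's question on self-avoiding walks both remain open.

\section*{AI Methodology}
The arguments and the text were produced by an AI system. The proofs have not been formally verified.

\end{document}
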